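\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Decay rate of damped waves on metric graphs]{A variational formula for the decay rate of damped waves on metric graphs}
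\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential rate at which high-frequency solutions of the damped wave equation decay on a compact metric graph with rationally independent edge lengths. It is the minimum, over all weights on the edges, of the weighted mean of the damping plus a sum of local losses, one for each vertex. This is the counterpart for graphs of the formulas of Cox and Zuazua for a string and of Lebeau for a manifold. For all other lengths the same number is a lower bound. For standard coupling the formula becomes an explicit convex problem whenever no cycle passes through a vertex of degree four or more, and this restriction is sharp. On trees with Dirichlet ends it holds for all lengths, and the rate is read off from the largest real root of a single equation.
\end{abstract}

\maketitle

\section{Introduction}

A string with fixed ends and viscous damping $a$ obeys the equation
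\begin{equation}\label{eq-string}
\partial_{tt}w+2a(x)\,\partial_t w=\partial_{xx}w .
\end{equation}
Cox and Zuazua~\cite{CZ} proved that its eigenvalues approach the line $\Re\lambda=-\bar a$, where $\bar a$ is the average of the damping, and that the spectrum determines the rate of decay of solutions; see~\cite{BF} for the full expansion of the eigenvalues. The high frequencies thus decay at the rate $\bar a$. On a compact manifold, Lebeau~\cite{Le} showed that the place of $\bar a$ is taken by the smallest long-time average of $a$ along a ray. Equivalently, it is the minimum of $\int a\,\dd\mu$ over the probability measures $\mu$ invariant under the geodesic flow. The best decay rate is the smaller of this number and the spectral gap.

For a network of strings it is well understood whether solutions decay exponentially; see~\cite{DZ} for the control theory of such systems. In particular, Ammari, Duca, Joly and Le Balc'h~\cite{ADJL} proved that, for Dirichlet ends and nonnegative damping, they do so exactly when every cycle and every path between two boundary vertices meets the damped region. Much less is known about the rate. Freitas and Lipovsk\'y~\cite{FL} took up the problem of finding what replaces $-\bar a$ on a graph. For equilateral graphs they showed that the real parts of the high eigenvalues cluster at finitely many \emph{high-frequency abscissas}. These depend on the damping only through its averages $\bar a_j$ on the edges, lie between $-\max\bar a_j$ and $-\min\bar a_j$, and can be computed from the roots of a polynomial. Their examples indicate that this description breaks down as the lengths become incommensurate.

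For rationally independent lengths, the available tool is the Hale--Silkowski criterion for difference equations~\cite{AH,HV,CMS}. It reduces the question to maximising a spectral radius over a torus of phases, one for each edge, which is an instance of Doyle's structured singular value~\cite{Do}. This is a global, non-convex problem, and it does not show how the shape of the graph and the position of the damping affect the answer. Its usual convex substitute, based on diagonal scalings, is in general only a bound~\cite{Do,CBA}. Averages along rays do not give the answer either, because a wave splits at every vertex (see Example~\ref{ex-theta}).

Our main result, Theorem~\ref{thm-main}, is a formula of Lebeau's type for an arbitrary compact graph with rationally independent lengths $l_j$. The high frequencies decay at exactly the rate
\begin{equation}\label{eq-intro}
\gamma=\min\Big\{\sum_j\bar a_jl_jm_j+\sum_v\cL_v(m)\ :\ m_j\ge0,\ \sum_jl_jm_j=1\Big\}.
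\end{equation}
The first sum is the mean of the damping with respect to the weights $m_j$. The second replaces the requirement that the measure be invariant. Its term $\cL_v(m)\geq 0$, the \emph{loss} at the vertex $v$, depends only on the coupling at $v$ and on the weights of the edges meeting there. The damping may be discontinuous and may change sign, and we allow all real self-adjoint couplings as well as damping at the vertices.

In general $\cL_v$ is defined by a minimax. For standard coupling we show in Theorem~\ref{thm-standard} that, at a vertex of degree $d\ge3$, it may be replaced by the convex function
\begin{equation}\label{eq-Lambda}
\Lambda_d(m)=2\int_0^\infty\Big(2\max_{1\le k\le d}\sqrt{m_k+s^2}-\sum_{k=1}^d\sqrt{m_k+s^2}\Big)_+\dd s ,
\end{equation}
provided no cycle passes through a vertex of degree four or more. This covers all trees and all cubic graphs. The function $\Lambda_d$ vanishes exactly when the amplitudes $\sqrt{m_k}$ are the sides of a closed polygon. Without the restriction on cycles the convex formula is false, and \eqref{eq-intro} then contains the partition problem (Example~\ref{ex-partition}). For trees with Dirichlet ends we need no assumption on the lengths. For other graphs with rationally dependent lengths we prove that the rate is at least $\gamma$, and that $\gamma$ is the best rate which survives small changes of the lengths. The formula says nothing about the low eigenvalues, which have to be computed separately, as they do for a string.

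The proof that the rate is at least $\gamma$ starts from the observation that the Taylor coefficients of the inverse square root of the secular determinant factorise over the vertices. The Gaussian integral behind this is familiar from generating series of spin networks~\cite{CM,FH}, and the estimate of coefficients by a minimax over cycles is standard in multivariate asymptotics~\cite{PW}. The opposite inequality is the harder one, since the coefficients oscillate and may vanish. We prove it by a topological argument, whose first step is the cup product inequality of Lusternik--Schnirelmann theory, as used in~\cite{Vi}.

Section~\ref{sec-model} sets up the model, and Section~\ref{sec-secular} reduces the high-frequency problem to a polynomial. Formula~\eqref{eq-intro} is proved in Section~\ref{sec-location}. Standard coupling is treated in Section~\ref{sec-standard}, and Section~\ref{sec-examples} contains examples.

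\section{Description of the model}\label{sec-model}

Let $\Gamma$ be a connected metric graph with $N<\infty$ edges $e_j=[0,l_j]$. Loops and multiple edges are allowed. On $e_j$ we consider
\begin{equation}\label{eq-wave}
\partial_{tt}w_j+2a_j(x)\,\partial_tw_j=\partial_{xx}w_j+b_j(x)w_j ,
\end{equation}
with real $a_j,b_j\in L^\infty(0,l_j)$, and we put $\bar a_j=l_j^{-1}\int_0^{l_j}a_j\,\dd x$.

Each edge has two \emph{ends}, denoted $j+$ and $j-$. We write $\beta$ for a general end and $\hat\beta$ for the other end of the same edge. A quantity indexed by edges is also regarded as indexed by ends, so that $m_\beta=m_j$ for $\beta=j\pm$. The degree $d_v$ is the number of ends at the vertex $v$. Vertices of degree one are called boundary vertices.

Let $W,W'\in\C^{d_v}$ be the values of $w$ at $v$ and its derivatives in the direction of the edges. The coupling conditions are
\begin{equation}\label{eq-coupling}
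\Pi_vW=0,\qquad (I-\Pi_v)W'=R_vW+D_v\,\partial_tW .
\end{equation}
Here $\Pi_v$ is a real orthogonal projection, $R_v$ and $D_v$ are real symmetric matrices vanishing on its range, and $D_v\ge0$ describes damping at the vertex. For $D_v=0$ these are all the self-adjoint couplings that are invariant under complex conjugation (cf.~\cite[Theorem~1.4.4]{BK}). In the notation of~\cite{FL}, they are those with a symmetric coupling matrix $U$.

Let $\mathcal V$ be the space of edgewise $H^1$ functions satisfying the first condition in \eqref{eq-coupling}. On the Hilbert space $\mathcal V\times L^2(\Gamma)$ we define
\[
H(u_0,u_1)=(u_1,\ u_0''+bu_0-2au_1).
\]
The domain consists of those $(u_0,u_1)\in\mathcal V\times\mathcal V$ for which $u_0$ is edgewise $H^2$ and the second condition in \eqref{eq-coupling} holds, with $u_1$ in the role of $\partial_tw$. By the usual energy estimate and the Lumer--Phillips theorem, $H$ generates a strongly continuous semigroup. Its resolvent is compact. Following~\cite{FL}, we call $\omega\in\R$ a \emph{high-frequency abscissa} if $H$ has eigenvalues $\lambda_n$ with $\Re\lambda_n\to\omega$ and $|\Im\lambda_n|\to\infty$.

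At high frequency the coupling acts through the vertex scattering matrix
\[
\sigma_v=-\Pi_v+(I+D_v)^{-1}(I-D_v)(I-\Pi_v),
\]
which is real, symmetric and of norm at most one. For \emph{standard coupling}, where $w$ is continuous at $v$ and the derivatives add up to zero, it equals $\frac2{d_v}\one\one^\T-I$ with $\one=(1,\dots,1)^\T$. At a boundary vertex it equals $-1$ for the Dirichlet condition and $1$ for the Neumann and Robin conditions.

\section{The secular equation at high frequencies}\label{sec-secular}

Let $\sigma=\bigoplus_v\sigma_v$, acting on $\C^{2N}$, and let $J$ be the matrix that exchanges $\beta$ and $\hat\beta$. For $z\in\C^N$ put $Z=\diag(z_\beta)$, which commutes with $J$. As for quantum graphs~\cite{KS}, the \emph{secular polynomial} is
\[
P(z)=\det(I-ZJ\sigma).
\]
We shall use the notation
\[
z_j(\lambda)=\e^{-(\lambda+\bar a_j)l_j},\qquad x_j(\omega)=(\omega+\bar a_j)l_j,\qquad
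\D(x)=\{z:\ |z_j|\le\e^{-x_j}\ \text{for all }j\}.
\]
The reduction of $H$ to $P$ is of a well-known kind (compare~\cite{NRL,FL}). We include a proof which covers bounded coefficients and gives a resolvent estimate.

\begin{lemma}\label{lem-secular}
Let $\mathcal I$ be a bounded open interval. For $K$ large there is a holomorphic function $F$ on $S=\{\Re\lambda\in\mathcal I,\ |\Im\lambda|>K\}$, whose zeros are the eigenvalues of $H$ in $S$, such that
\[
F(\lambda)=P(z(\lambda))+o(1),\qquad \|(\lambda-H)^{-1}\|\le C/|F(\lambda)| .
\]
Here $o(1)$ tends to zero uniformly as $|\Im\lambda|\to\infty$ in $S$.
\end{lemma}

\begin{proof}
Consider $(\lambda-H)(u_0,u_1)=f=(f_0,f_1)$ and put $\psi_\pm=u_1\mp u_0'$. Then $u_0=(\psi_++\psi_-+2f_0)/(2\lambda)$, and on each edge the equation is equivalent to
\[
\pm\psi_\pm'=-\lambda\psi_\pm-\Big(a-\frac b{2\lambda}\Big)(\psi_++\psi_-)+f_1\mp f_0'+\frac{bf_0}\lambda .
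\]
Let $A(x)=\int_0^xa$. The substitution $\psi_\pm=\e^{\mp(\lambda x+A(x))}Y_\pm$ turns the homogeneous system into $Y'=(G_\lambda+\mathcal O(1/\lambda))Y$. The matrix $G_\lambda$ is off-diagonal, with entries $\mp a\,\e^{\pm2(\lambda x+A(x))}$. It is uniformly bounded, and by the Riemann--Lebesgue lemma $\int_0^xG_\lambda=o(1)$ uniformly in $x$. The fundamental matrix $Y$ with $Y(0)=I$ and its derivative are bounded by Gronwall's inequality. An integration by parts in $\int_0^xG_\lambda Y$ then gives $Y=I+o(1)$.

Let $\zeta\in\C^{2N}$ collect the incoming amplitudes $\psi_-(0),\psi_+(l_j)$, and let $\eta$ collect the outgoing ones $\psi_+(0),\psi_-(l_j)$. By variation of constants, for $K$ large each $\eta$ determines a unique solution on the edges. Its norm is $\mathcal O(|\eta|+\|f\|)$, and
\[
\zeta=(Z(\lambda)J+o(1))\eta+\mathcal O(\|f\|).
\]
At a vertex, \eqref{eq-coupling} is equivalent to $\eta=\sigma_v\zeta-2(I+D_v)^{-1}R_vW$, where $W$ is the vector of values of $u_0$. Since $W=(\zeta+\eta)/(2\lambda)+\mathcal O(\|f\|)$, this can be solved in the form $\eta=(\sigma+\mathcal O(1/\lambda))\zeta+\mathcal O(\|f\|)$. The problem is therefore equivalent to a linear system
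\[
(I-Z(\lambda)J\sigma+o(1))\zeta=\mathcal O(\|f\|)
\]
whose matrix is bounded and holomorphic in $S$. We take $F$ to be its determinant.
\end{proof}

\begin{proposition}\label{prop-reduction}
Let $\omega\in\R$.
\begin{enumerate}
\item[i)] If $P$ has no zero in $\D(x(\omega))$, then $H$ has only finitely many eigenvalues with $\Re\lambda\ge\omega$. If $\mathcal P_\omega$ is their Riesz projection, then
\begin{equation}\label{eq-decay}
\|\e^{tH}(I-\mathcal P_\omega)\|\le C\e^{\omega t},\qquad t\ge0 .
\end{equation}
\item[ii)] If $P(z^0)=0$ and $z(\omega+iK_n)\to z^0$ for some real $K_n\to\infty$, then $\omega$ is a high-frequency abscissa.
\end{enumerate}
\end{proposition}

\begin{proof}
i) For $\Re\lambda\ge\omega$ we have $z(\lambda)\in\D(x(\omega))$, so $|P(z(\lambda))|$ is bounded below. By Lemma~\ref{lem-secular}, and by the Hille--Yosida estimate for large $\Re\lambda$, the resolvent exists and is bounded in this half-plane outside a compact set. Hence there are finitely many eigenvalues in the half-plane, and the restriction of $H$ to $\ker\mathcal P_\omega$ has a bounded resolvent on all of it. In a Hilbert space this implies \eqref{eq-decay}, by the Gearhart--Pr\"uss theorem~\cite{Pr}.

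ii) The functions $F(\lambda+\omega+iK_n)$ converge near $\lambda=0$ to the entire function $P(z_1^0\e^{-\lambda l_1},\dots,z_N^0\e^{-\lambda l_N})$. This limit vanishes at $0$ and tends to $P(0)=1$ as $\Re\lambda\to+\infty$. The claim follows from Hurwitz's theorem.
\end{proof}

\section{Location of the largest high-frequency abscissa}\label{sec-location}

Let $v$ be a vertex of degree $d$ and put $X_v=(\C\setminus\{0\})^d$. For $m\in[0,\infty)^d$ and $\zeta\in X_v$ let
\[
Q_v(\zeta)=\tfrac12\zeta^\T\sigma_v\zeta,\qquad
\varphi_{v,m}(\zeta)=\Re Q_v(\zeta)+\sum_{\beta}\frac{m_\beta}2\log\frac{m_\beta}{\e\,|\zeta_\beta|^2},
\]
where the sum is over the ends at $v$, and terms with $m_\beta=0$ are zero. By a cycle in $X_v$ we mean a smooth singular $d$-cycle with real coefficients. The homology of $X_v$ in dimension $d$ is spanned by the unit torus.

\begin{definition}
The \emph{loss} at $v$ is
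\[
\cL_v(m)=-\inf_{\mathcal C}\ \max_{\zeta\in\mathcal C}\ \varphi_{v,m}(\zeta),
\]
where $\mathcal C$ runs over the cycles in $X_v$ homologous to the unit torus. For $m\in[0,\infty)^N$ we write $\cL(m)=\sum_v\cL_v(m)$, each term being evaluated at the weights of the ends at $v$.
\end{definition}

We now state the main theorem. Its proof is completed after four lemmata.

\begin{theorem}\label{thm-main}
Let $\Gamma$ be a compact metric graph with bounded real damping and potential and with the coupling \eqref{eq-coupling}. Put
\begin{equation}\label{eq-gamma}
\gamma=\min\Big\{\sum_{j=1}^N\bar a_jl_jm_j+\cL(m)\ :\ m\in[0,\infty)^N,\ \sum_{j=1}^Nl_jm_j=1\Big\}.
\end{equation}
This belongs to $(-\infty,\infty]$, and it is finite if all the $D_v$ vanish.
\begin{enumerate}
\item[i)] For all lengths and every $\omega>-\gamma$, the operator $H$ has only finitely many eigenvalues with $\Re\lambda\ge\omega$, and \eqref{eq-decay} holds.
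\item[ii)] If the lengths are linearly independent over $\mathbb Q$ and $\gamma$ is finite, then $-\gamma$ is the largest high-frequency abscissa. In particular, the bound on $\omega$ in i) is optimal, and the growth bound of $\e^{tH}$ equals the spectral abscissa of $H$.
\end{enumerate}
\end{theorem}

For a real vector $y$ we write $\e^{y}$ for the matrix $\diag(\e^{y_\beta})$.

\begin{lemma}\label{lem-basic}
The function $\cL_v$ is lower semicontinuous and positively homogeneous of degree one. If $\|\e^{-y}\sigma_v\e^{-y}\|\le1$, then $\cL_v(m)\ge-m\cdot y$. In particular, $\cL_v$ takes values in $[0,\infty]$.
\end{lemma}

\begin{proof}
For each $\mathcal C$ the maximum of $\varphi_{v,m}$ on $\mathcal C$ is continuous in $m$, which gives semicontinuity. Homogeneity follows from $\varphi_{v,km}(\sqrt k\,\zeta)=k\varphi_{v,m}(\zeta)$. On the torus $|\zeta_\beta|=\sqrt{m_\beta+\varepsilon}\;\e^{-y_\beta}$ we have $\Re Q_v\le\frac12\sum(m_\beta+\varepsilon)$, and hence $\varphi_{v,m}\le m\cdot y+d\varepsilon/2$. We let $\varepsilon\to0$. The choice $y=0$ is always allowed.
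\end{proof}

The next lemma is where the problem becomes local. Define $c_v(n)$ by
\[
\e^{Q_v(\zeta)}=\sum_{n\in\mathbb N_0^{d_v}}c_v(n)\prod_\beta\frac{\zeta_\beta^{n_\beta}}{\sqrt{n_\beta!}} ,
\]
and put $Q=\sum_vQ_v=\frac12\zeta^\T\sigma\zeta$ on $\C^{2N}$.

\begin{lemma}\label{lem-series}
For $z$ near $0$,
\begin{equation}\label{eq-series}
P(z)^{-1/2}=\sum_{n\in\mathbb N_0^N}z^n\prod_vc_v(n).
\end{equation}
\end{lemma}

\begin{proof}
Write $z_j=\kappa_j^2$. For $u\in\C^N$ put $\zeta_{j+}=\kappa_ju_j$ and $\zeta_{j-}=\kappa_j\bar u_j$, and consider
\[
\pi^{-N}\int_{\C^N}\e^{Q(\zeta)-|u|^2}\,\dd u
\]
with respect to Lebesgue measure. For small $\kappa$ this is a convergent Gaussian integral. In the variables $(u,\bar u)$ the matrix of the exponent is $-\frac12(J-\mathcal K\sigma\mathcal K)$, with $\mathcal K=\diag(\kappa_\beta)$. Since the integral equals $1$ at $\kappa=0$, its value is
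\[
\big(\det(J-\mathcal K\sigma\mathcal K)/\det J\big)^{-1/2}=P(z)^{-1/2}.
\]
On the other hand, we may expand $\e^Q=\prod_v\e^{Q_v}$ and integrate term by term, by dominated convergence. The monomial $\zeta_{j+}^n\zeta_{j-}^{n'}$ contributes $n!\,z_j^n$ if $n=n'$, and zero otherwise. This gives \eqref{eq-series}.
\end{proof}

\begin{lemma}\label{lem-suff}
Let $x\in\R^N$. If $m\cdot x+\cL(m)>0$ for all nonzero $m\in[0,\infty)^N$, then $P$ has no zero in $\D(x)$.
\end{lemma}

\begin{proof}
Let $m^0$ lie in the simplex $\{m\ge0,\ \sum_jm_j=1\}$. By assumption there are $\delta>0$ and cycles $\mathcal C_v$, homologous to the unit tori, such that
\begin{equation}\label{eq-cycles}
\sum_v\max_{\mathcal C_v}\varphi_{v,m}<m\cdot x-\delta
\end{equation}
at $m=m^0$, and hence for all $m$ near $m^0$. By compactness, finitely many systems of cycles and a single $\delta$ serve for the whole simplex.

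Given $n\ne0$, put $k=\sum_jn_j$ and $m=n/k$, and choose a system for which \eqref{eq-cycles} holds. Cauchy's formula on the cycle $\sqrt k\,\mathcal C_v$ reads
\[
c_v(n)=\frac{\prod_\beta\sqrt{n_\beta!}}{(2\pi i)^{d_v}}\int_{\sqrt k\,\mathcal C_v}\e^{Q_v(\zeta)}\prod_\beta\zeta_\beta^{-n_\beta}\frac{\dd\zeta_\beta}{\zeta_\beta}.
\]
With $n_\beta!\le\e\,(n_\beta+1)(n_\beta/\e)^{n_\beta}$ we obtain
\[
|c_v(n)|\le Ck^{d_v/2}\exp\Big(k\max_{\mathcal C_v}\varphi_{v,m}\Big),
\]
where $C$ does not depend on $n$. Thus the $n$-th term of \eqref{eq-series} is at most $Ck^N\e^{-\delta k}$ in modulus on $\D(x)$, and the series converges uniformly there. Its sum $G$ satisfies $G^2P=1$ near $0$, and therefore on all of $\D(x)$.
\end{proof}

To prove the converse from the series one would need lower bounds for all the factors $c_v(n)$ at the same $n$. The following argument avoids this.

\begin{lemma}\label{lem-nec}
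If $P$ has no zero in $\D(x)$, then $m\cdot x+\cL(m)>0$ for all nonzero $m\in[0,\infty)^N$.
\end{lemma}

\begin{proof}
Since $P$ has no zero in a slightly larger polydisc either, it is enough to prove the inequality with $\ge$. Suppose that it fails for some $m$. Then all the $\cL_v(m)$ are finite, and we may fix $h$ with
\[
m\cdot x<h<-\cL(m).
\]
Put $\rho_j=\e^{-x_j}$ and $s_j(\zeta)=\zeta_{j+}\zeta_{j-}$. On $X=\prod_vX_v$ consider the function
\begin{equation}\label{eq-Phi}
\Phi=\sum_v\varphi_{v,m}=\Re Q+\sum_j\big(m_j\log m_j-m_j-m_j\log|s_j|\big).
\end{equation}
We shall construct a closed form and a deformation along which its integral changes from $\pm1$ to $0$.

\smallskip
\emph{Step 1: a closed form vanishing where $\Phi<h$.}
Let $\alpha_v=\bigwedge_\beta\dd\arg\zeta_\beta/(2\pi)$ on $X_v$, and let $U_v=\{\varphi_{v,m}<-\cL_v(m)\}$. If $\alpha_v$ had a nonzero integral over a cycle in $U_v$, a multiple of that cycle would be homologous in $X_v$ to the unit torus. This would contradict the definition of $\cL_v$. By de Rham's theorem, $\alpha_v=\dd\vartheta_v$ on $U_v$ for some smooth form $\vartheta_v$.

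Let $\delta$ be $-\cL(m)-h$ divided by the number of vertices. Choose a smooth function $\chi_v$ which equals $1$ where $\varphi_{v,m}\le-\cL_v(m)-\delta$ and $0$ where $\varphi_{v,m}\ge-\cL_v(m)-\delta/2$. Then
\[
\alpha=\bigwedge_v\big(\alpha_v-\dd(\chi_v\vartheta_v)\big)
\]
is a smooth closed $2N$-form on $X$. With the natural orientation, its integral over every torus $\{|\zeta_\beta|=\mathrm{const}_\beta\}$ equals $1$. If $\Phi(\zeta)<h$, then $\varphi_{v,m}(\zeta)<-\cL_v(m)-\delta$ for some $v$, and so $\alpha$ vanishes at $\zeta$.

\smallskip
\emph{Step 2: localising the moduli $|s_j|$.}
For $r\in(0,\infty)^N$ put
\[
g(r)=\sum_j\big(r_j/\rho_j+m_j\log m_j-m_j-m_j\log r_j\big).
\]
As $r_j\to m_j\rho_j$ for all $j$, we have $g(r)\to m\cdot x$. Hence there is a compact box $\mathcal B\subset(0,\infty)^N$ with nonempty interior on which $g<h$. Let $\nu$ be a smooth $N$-form supported in $\mathcal B$ with $\int\nu=1$. Writing $|s|=(|s_1|,\dots,|s_N|)$, we set
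\[
\Omega=\alpha\wedge|s|^*\nu .
\]
This form vanishes near the coordinate hyperplanes, so it extends by zero to a smooth closed $3N$-form on $\C^{2N}$. On its support $|s|\in\mathcal B$ and $\Phi\ge h$. By \eqref{eq-Phi}, it follows that
\begin{equation}\label{eq-support}
|s|\in\mathcal B\quad\text{and}\quad\Re Q>\sum_j|s_j|/\rho_j\qquad\text{on }\operatorname{supp}\Omega .
\end{equation}

\smallskip
\emph{Step 3: the deformation.}
For $\tau\in[0,1]$ and $\theta\in\mathbb T^N=(\R/2\pi\mathbb Z)^N$ put $z_j=\rho_j\e^{i\theta_j}$ and
\[
B_{\tau,\theta}(\zeta)=\Re\Big(\tau Q(\zeta)-\sum_js_j(\zeta)/z_j\Big).
\]
The complex quadratic form in brackets has the matrix
\[
\tfrac12(\tau\sigma-Z^{-1}J)=-\tfrac12Z^{-1}J\,(I-\tau ZJ\sigma).
\]
It is nondegenerate, because $P(\tau z)\ne0$. Hence $B_{\tau,\theta}$ is a nondegenerate real quadratic form on $\R^{4N}$ of signature $(2N,2N)$. Its negative spectral subspace $E_{\tau,\theta}$ depends smoothly on $(\tau,\theta)$. By compactness there is $c>0$ such that $B_{\tau,\theta}(\zeta)\le-c|\zeta|^2$ on $E_{\tau,\theta}$ for all $(\tau,\theta)$. At $\tau=0$ we have explicitly
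\[
E_{0,\theta}=\{\zeta:\ \zeta_{j-}=\e^{i\theta_j}\overline{\zeta_{j+}}\ \text{for all }j\}.
\]

Let $M=\{(\tau,\theta,\zeta):\zeta\in E_{\tau,\theta}\}$. This is a vector bundle over $[0,1]\times\mathbb T^N$ which is trivial over $\tau=0$, and so it is an orientable manifold of dimension $3N+1$. Its boundary consists of the parts $M_0$ and $M_1$ over $\tau=0$ and $\tau=1$. We pull $\Omega$ back to $M$ by the map $(\tau,\theta,\zeta)\mapsto\zeta$. On the support of the resulting form, \eqref{eq-support} gives
\begin{equation}\label{eq-compact}
c|\zeta|^2\le-B_{\tau,\theta}(\zeta)\le\sum_j|s_j|/\rho_j-\tau\Re Q\le\max_{r\in\mathcal B}\sum_jr_j/\rho_j .
\end{equation}
The support is therefore compact, and Stokes' theorem yields $\int_{M_0}\Omega=\pm\int_{M_1}\Omega$.

For $\tau=1$ the third expression in \eqref{eq-compact} would be negative by \eqref{eq-support}, which is impossible. Thus $\Omega$ vanishes on $M_1$. The part of $M_0$ on which all $s_j\ne0$ is mapped diffeomorphically onto the union of the tori
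\[
T_r=\{\zeta:\ |\zeta_{j+}|=|\zeta_{j-}|=\sqrt{r_j}\ \text{for all } j\},\qquad r\in(0,\infty)^N,
\]
and $|s|=r$ on $T_r$. By Fubini's theorem,
\[
\int_{M_0}\Omega=\pm\int\Big(\int_{T_r}\alpha\Big)\,\nu(r)=\pm1 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The minimum in \eqref{eq-gamma} is attained by Lemma~\ref{lem-basic}. If $\sum l_jm_j=1$, then $m\cdot x(\omega)=\omega+\sum\bar a_jl_jm_j$. By homogeneity, Lemmata~\ref{lem-suff} and~\ref{lem-nec} therefore give
\begin{equation}\label{eq-threshold}
P\text{ has no zero in }\D(x(\omega))\quad\Longleftrightarrow\quad\omega>-\gamma .
\end{equation}
If all the $D_v$ vanish, then $\sigma$ is invertible, so $P$ is not constant and $\gamma<\infty$. Part i) follows from \eqref{eq-threshold} and Proposition~\ref{prop-reduction}\,i).

Let $\gamma$ be finite and put $\rho_j=|z_j(-\gamma)|$. By \eqref{eq-threshold}, $P$ has a zero $z^0$ in the polydisc $|z_j|\le\rho_j$, but none in its interior. Suppose that $|z_1^0|<\rho_1$. For $0<\tau<1$ the polynomials $w\mapsto P(w,\tau z_2^0,\dots,\tau z_N^0)$ have no zero in $|w|<\rho_1$. Their limit as $\tau\to1$ vanishes at $z_1^0$, and so it vanishes identically by Hurwitz's theorem. We may thus replace $z_1^0$ by $\rho_1$. Treating the other coordinates in turn, we find
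\begin{equation}\label{eq-torus}
P(z^0)=0\quad\text{for some }z^0\text{ with }|z_j^0|=|z_j(-\gamma)|\text{ for all }j .
\end{equation}
If the lengths are rationally independent, Kronecker's theorem provides $K_n\to\infty$ with $z(-\gamma+iK_n)\to z^0$. By Proposition~\ref{prop-reduction}\,ii), $-\gamma$ is a high-frequency abscissa, and by i) it is the largest. Finally, every $\omega$ greater than the spectral abscissa then satisfies $\omega>-\gamma$ and $\mathcal P_\omega=0$, so that $\|\e^{tH}\|\le C\e^{\omega t}$.
\end{proof}

\begin{remark}
As a minimum of affine functions, $\gamma$ is concave in the damping. When finite, it is also continuous in the lengths for fixed $\bar a_j$. Rationally independent lengths are dense. So, for any lengths, $\gamma$ is the best high-frequency rate that persists under all small changes of them.
\end{remark}

\section{Graphs with standard coupling}\label{sec-standard}

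From now on there is no damping at the vertices. We assume the Dirichlet, Neumann or Robin condition at each boundary vertex and standard coupling at the other vertices. The latter are assumed to have degree at least three, since a vertex of degree two can be removed by merging its edges. Let $\Lambda_d$ be given by \eqref{eq-Lambda} for $d\ge3$, let $\Lambda_1=0$, and put
\begin{equation}\label{eq-gammastar}
\gamma_*=\min\Big\{\sum_j\bar a_jl_jm_j+\sum_v\Lambda_{d_v}(m)\ :\ m\in[0,\infty)^N,\ \sum_jl_jm_j=1\Big\}.
\end{equation}

\begin{theorem}\label{thm-standard}
Under these assumptions the following hold.
\begin{enumerate}
\item[i)] The minimisation problem \eqref{eq-gammastar} is convex, and $\gamma\ge\gamma_*$.
\item[ii)] If no cycle of $\Gamma$ passes through a vertex of degree four or more, then $\gamma=\gamma_*$.
\item[iii)] If $\Gamma$ is a tree with Dirichlet conditions at all boundary vertices, then $-\gamma_*$ is the largest high-frequency abscissa for all lengths. It is also the largest real root of the equation $P(z(\omega))=0$.
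\end{enumerate}
\end{theorem}

We first study a single vertex of degree $d\ge3$, with $\sigma_v=\frac2d\one\one^\T-I$. Number its ends so that $m_1$ is the largest weight. For $m\neq0$, the sum
\[
\sum_{k\ge2}\sqrt{(m_k+s^2)/(m_1+s^2)}
\]
increases strictly in $s\ge0$ to the limit $d-1$, unless it equals $d-1$ identically. The integrand in \eqref{eq-Lambda} is therefore positive exactly on an interval $[0,c)$. We have $c=0$ if $\sqrt{m_1}\le\sum_{k\ge2}\sqrt{m_k}$. Otherwise $c$ is the positive root of
\begin{equation}\label{eq-c}
\sqrt{m_1+c^2}=\sum_{k\ge2}\sqrt{m_k+c^2},
\end{equation}
and it depends continuously on $m$. For the ends with positive weight we define
\[
y_1(m)=-\arsinh\frac c{\sqrt{m_1}},\qquad y_k(m)=\arsinh\frac c{\sqrt{m_k}}\quad(k\ge2).
\]
The function $\Lambda_d$ is continuous and homogeneous of degree one. Differentiation under the integral shows that it is differentiable in those variables which are positive. Together with Euler's identity this gives
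\begin{equation}\label{eq-gradient}
\frac{\partial\Lambda_d}{\partial m_k}=-y_k(m),\qquad\Lambda_d(m)=-\sum_{m_k>0}m_ky_k(m).
\end{equation}
Finally, put $T(y)=\e^{-y}\sigma_v\e^{-y}$ and $\mathcal Y_d=\{y\in\R^d:\|T(y)\|\le1\}$.

\begin{lemma}\label{lem-active}
Suppose that all $m_k$ are positive and that $c>0$, and let $y=y(m)$. Then $\zeta_k=ic(\coth y_k-1)$ and $\eta=\sigma_v\zeta$ satisfy
\begin{equation}\label{eq-state}
\eta_k=-\e^{2y_k}\zeta_k,\qquad\zeta_k\eta_k=m_k .
\end{equation}
The spectrum of $T(y)$ lies in $[-1,1)$, and $-1$ is a simple eigenvalue with eigenvector $\e^y\zeta$.
\end{lemma}

\begin{proof}
Equation \eqref{eq-c} says that $\sum\coth y_k=0$. Hence the mean of the $\zeta_k$ is $-ic$ and $\eta_k=-ic(\coth y_k+1)$, which gives \eqref{eq-state}.

The matrices $I\pm T(y)$ are congruent to $\e^{2y}\pm\sigma_v$. The matrix
\[
\e^{2y}+\sigma_v=\diag(\e^{2y_k}-1)+\tfrac2d\one\one^\T
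\]
is positive definite on the vectors with first coordinate zero. It annihilates $\zeta$, and $\zeta_1\ne0$. So it is positive semidefinite, with kernel spanned by $\zeta$. The matrix $\e^{2y}-\sigma_v=\diag(\e^{2y_k}+1)-\frac2d\one\one^\T$ is positive definite by the Cauchy--Schwarz inequality, because
\[
\frac2d\sum_k\frac1{\e^{2y_k}+1}=1-\frac1d\sum_k\tanh y_k<1 .
\]
In the last step we used $|y_1|\le y_k$ for $k\ge2$.
\end{proof}

\begin{lemma}\label{lem-dual}
For all $m\in[0,\infty)^d$ we have $\Lambda_d(m)=\sup_{y\in\mathcal Y_d}(-m\cdot y)$. In particular, $\Lambda_d$ is convex and $\cL_v\ge\Lambda_d$.
\end{lemma}

\begin{proof}
First let all $m_k$ be positive, and put $y^0=y(m)$. Then $\|T(y^0)\|=1$, and there is a vector $\xi$ with $T(y^0)\xi=-\xi$ and $|\xi_k|^2=m_k$. For $c>0$ this follows from Lemma~\ref{lem-active}. For $c=0$ we have $y^0=0$, and we take for $\xi_k$ the sides of a closed polygon in $\C$ with side lengths $\sqrt{m_k}$.

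The function $f(y)=\log\|T(y)\|$ is convex by the three lines theorem, since imaginary shifts of $y$ do not change the norm. Near $y^0$ it is bounded below by the smooth function $\log(-\langle T(y)\xi,\xi\rangle/|\xi|^2)$. This function agrees with $f$ at $y^0$ and has gradient $-2m/|\xi|^2$ there. By convexity,
\[
f(y)\ge-2m\cdot(y-y^0)/|\xi|^2\qquad\text{for all }y .
\]
For $y\in\mathcal Y_d$ we conclude that $-m\cdot y\le-m\cdot y^0=\Lambda_d(m)$, with equality at $y=y^0$.

For general $m$, the inequality $-m\cdot y\le\Lambda_d(m)$ follows by continuity. The vectors $y^\varepsilon=y(m+\varepsilon\one)\in\mathcal Y_d$ satisfy $\one\cdot y^\varepsilon\ge0$. Hence $-m\cdot y^\varepsilon\ge\Lambda_d(m+\varepsilon\one)$, which tends to $\Lambda_d(m)$. The inequality $\cL_v\ge\Lambda_d$ now follows from Lemma~\ref{lem-basic}.
\end{proof}

Solutions at the individual vertices are joined by the following observation.

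\begin{lemma}\label{lem-glue}
Let $\zeta\in\C^{2N}$ be nonzero and let $\eta=\sigma\zeta$. Suppose that on each edge either $\zeta$ and $\eta$ vanish at both ends, or
\begin{equation}\label{eq-match}
\zeta_\beta\eta_\beta=\zeta_{\hat\beta}\eta_{\hat\beta}\ne0 .
\end{equation}
On edges of the first kind choose $z_j$ arbitrarily, and on the others put $z_j=\zeta_\beta/\eta_{\hat\beta}$. Then $P(z)=0$. On edges of the second kind, $z_j^2=(\zeta_\beta/\eta_\beta)(\zeta_{\hat\beta}/\eta_{\hat\beta})$.
\end{lemma}

\begin{proof}
By \eqref{eq-match} we also have $z_j=\zeta_{\hat\beta}/\eta_\beta$. Hence $\zeta=ZJ\sigma\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-standard}]
Part i) follows from Lemma~\ref{lem-dual} and from $\cL_v\ge0$ at the boundary vertices.

ii) Put $x=x(-\gamma_*)$. The function $\Psi(m)=m\cdot x+\sum_v\Lambda_{d_v}(m)$ is nonnegative on $[0,\infty)^N$. It vanishes at a minimiser of \eqref{eq-gammastar}, which we fix and denote by $m$. Call an edge and its ends \emph{occupied} if its weight is positive. At boundary vertices set $y_\beta=0$.

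If $c>0$ at a vertex, then all the ends there are occupied. Indeed, suppose that one of them has weight zero, and increase the weight of its edge to $\varepsilon$. By \eqref{eq-gradient}, the difference quotient of $\Lambda_d$ with respect to this end tends to $-\infty$ as $\varepsilon\to0$. The other end of the edge contributes at most $C\varepsilon$, because the functions $\Lambda_d$ are subadditive. So $\Psi$ would become negative. Differentiating $\Psi$ with respect to the positive weights, we obtain
\begin{equation}\label{eq-stationary}
x_j=y_{j+}+y_{j-}\qquad\text{on every occupied edge}.
\end{equation}

At each vertex we now choose $\zeta$ so that $\zeta$ and $\eta=\sigma_v\zeta$ vanish at the unoccupied ends, while at the occupied ends they are nonzero and $|\eta_\beta|=\e^{2y_\beta}|\zeta_\beta|$.
\begin{enumerate}
\item[(a)] At a boundary vertex, choose $\zeta$ with $\sigma_v\zeta^2=m_\beta$.
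\item[(b)] If $c>0$, take $\zeta$ from Lemma~\ref{lem-active}.
\item[(c)] If $c=0$ and $d=3$, order the weights as $m_1\ge m_2\ge m_3$. The function
\[
\sqrt{m_1-V^2}-\sqrt{m_2-V^2}-\sqrt{m_3-V^2}
\]
is nonpositive at $V=0$ and nonnegative at $V=\sqrt{m_3}$, so it has a zero $V$ in between. Thus there are real numbers $q_k$ with $V^2+q_k^2=m_k$ and $\sum q_k=0$. Take $\zeta_k=V+iq_k$, so that $\eta_k=V-iq_k$.
\item[(d)] If $c=0$ and $d\ge4$, the number of occupied ends is not one. Take any $\zeta$ with $\sum\zeta_k=0$ which is nonzero exactly at these ends. Then $\eta=-\zeta$.
\end{enumerate}
In cases (a)--(c) we have $\zeta_\beta\eta_\beta=m_\beta$. Hence \eqref{eq-match} holds on every occupied edge, except possibly on edges meeting a vertex of degree four or more. By hypothesis such edges lie on no cycle. Deleting them therefore splits $\Gamma$ into pieces which they connect in the pattern of a tree. Going through this tree from a root, we multiply $\zeta$ on each piece by a nonzero constant so that \eqref{eq-match} holds on all the occupied edges. The ratios $\eta_\beta/\zeta_\beta$ do not change.

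By Lemma~\ref{lem-glue} and \eqref{eq-stationary}, $P$ has a zero with $|z_j|=\e^{-x_j}$ for all $j$. Now \eqref{eq-threshold} gives $\gamma\le\gamma_*$.

iii) On a tree we may use the choice (d) also for $d=3$, and rescale at each vertex separately. With Dirichlet conditions we then have $\eta_\beta=-\e^{2y_\beta}\zeta_\beta$ at all occupied ends. Lemma~\ref{lem-glue} gives $z_j=\pm\e^{-x_j}$ on the occupied edges. Changing the sign of $\zeta$ on one side of an edge changes the sign of the corresponding $z_j$ and of no other. We may thus arrange that $z_j=\e^{-x_j}$ for all $j$, that is, $P(z(-\gamma_*))=0$. By ii) and \eqref{eq-threshold} there is no larger real root.

For arbitrary lengths, Dirichlet's approximation theorem provides $K_n\to\infty$ with $\e^{iK_nl_j}\to1$ for all $j$. By Proposition~\ref{prop-reduction}\,ii), $-\gamma_*$ is a high-frequency abscissa, and by Theorem~\ref{thm-main}\,i) it is the largest.
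\end{proof}

For nonnegative damping we recover the geometric condition of~\cite{ADJL}, now with the explicit lower bound $\gamma_*$ for the high-frequency rate.

\begin{corollary}
Let $\bar a_j\ge0$ for all $j$. Then $\gamma>0$ if and only if $\gamma_*>0$. This happens if and only if every cycle, and every path joining two boundary vertices, contains an edge with $\bar a_j>0$.
\end{corollary}

\begin{proof}
If $\gamma_*=0$, a minimiser is supported on undamped edges, and all the $\Lambda_{d_v}$ vanish at it. Then no interior vertex has exactly one occupied end, so the support contains a cycle or a path joining two boundary vertices.

Conversely, suppose that such a cycle or path is undamped. At each of its interior vertices take $\zeta=i$ and $\zeta=-i$ on its two ends. At its boundary vertices take $\sigma_v\zeta^2=1$, and put $\zeta=0$ elsewhere. Lemma~\ref{lem-glue} gives a zero of $P$ in $\D(x(0))$, so $\gamma\le0$ by \eqref{eq-threshold}. Since $\gamma\ge\gamma_*\ge0$, this completes the proof.
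\end{proof}

At a vertex of any degree, the loss at generic weights is one of finitely many explicit values.

\begin{proposition}
Let $v$ have standard coupling. Suppose that all $m_k$ are positive, that $\sum_k\pm m_k\ne0$ for all choices of signs, and that $\cL_v(m)$ is finite. Then there are $V,w_1,\dots,w_d\in\C$ such that
\[
w_k^2=V^2-m_k,\qquad\sum_kw_k=0,\qquad\cL_v(m)=\frac12\sum_km_k\log\Big|\frac{V+w_k}{V-w_k}\Big| .
\]
\end{proposition}

\begin{proof}
Write $\zeta_k=V+w_k$ with $\sum w_k=0$, so that $\eta_k=(\sigma_v\zeta)_k=V-w_k$. In the coordinates $\log\zeta_k$, in which the flat metric on $X_v$ is complete, $\varphi_{v,m}$ is locally the real part of a holomorphic function with derivatives $\zeta_k\eta_k-m_k$.

Consider a sequence along which these derivatives tend to zero. If it is bounded, it stays away from the coordinate hyperplanes, and so it has a limit point in $X_v$. Otherwise, along a subsequence, $V\to\infty$ and
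\[
w_k=\epsilon_k\big(V-(m_k+o(1))/(2V)\big)
\]
with fixed signs $\epsilon_k$. Then $\sum w_k=0$ forces $\sum\epsilon_k=0$ and $\sum\epsilon_km_k=0$, which is excluded. Thus the Palais--Smale condition holds. If $-\cL_v(m)$ were a regular value, the gradient flow would push an almost optimal cycle below this level. So it is a critical value. At a critical point $\zeta_k\eta_k=m_k$, and hence $\varphi_{v,m}=\frac12\sum m_k\log|\eta_k/\zeta_k|$.
\end{proof}

The first two equations say that $V^2$ is a root of the polynomial $\prod_\epsilon\sum_k\epsilon_k\sqrt{V^2-m_k}$, the product being over all choices of signs. The expansion in the proof shows that this polynomial is not identically zero. We do not have a simple rule that selects the relevant root in all degrees.

\section{Examples}\label{sec-examples}

\begin{example}\label{ex-star}\textbf{Star graph with arbitrary lengths.}
Consider $d\ge3$ edges with a common vertex and Dirichlet conditions at their other ends, numbered so that $\bar a_1\le\bar a_2\le\dots\le\bar a_d$. Eliminating the amplitudes at the boundary vertices gives
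\[
P(z(\omega))=\frac1d\prod_j\big(1-\e^{-2x_j(\omega)}\big)\sum_j\coth x_j(\omega).
\]
By Theorem~\ref{thm-standard}\,iii), the largest high-frequency abscissa is $-\bar a_1$ if $\bar a_1=\bar a_2$. Otherwise it is the unique root in $(-\bar a_2,-\bar a_1)$ of
\[
\sum_{j=1}^d\coth\big((\omega+\bar a_j)l_j\big)=0 .
\]
The spectrum of the star with dampings $3,4,5$ and lengths $1,1,1.41$ was computed numerically in~\cite{FL}. For that graph the equation gives $\omega\approx-3.37$.
\end{example}

\begin{example}\label{ex-theta}\textbf{Two vertices joined by three edges.}
Let $\bar a_1<\bar a_2\le\bar a_3$. We claim that $\gamma$ is the unique root $g\in(\bar a_1,\bar a_2)$ of
\[
\sum_{j=1}^3\coth\frac{(\bar a_j-g)l_j}2=0 .
\]
Indeed, put $y=x(-g)/2$ and $m_j^0=1/\sinh^2y_j$. Then \eqref{eq-c} holds for $m^0$ with $c=1$, and $y(m^0)=y\in\mathcal Y_3$. By Lemma~\ref{lem-dual} we have $m\cdot x(-g)+2\Lambda_3(m)\ge0$ for all $m$, with equality at $m^0$. Hence $\gamma=\gamma_*=g$.

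For unit lengths and averages $0,a,a$, the equation becomes
\[
\coth\frac\gamma2=2\coth\frac{a-\gamma}2 .
\]
So $\gamma\sim a/3$ as $a\to0$, while $\gamma\to\log3$ as $a\to\infty$. By comparison, the smallest average of the damping along a ray is $0$ if rays may be reflected at the vertices, and $a/2$ if they may not. Neither is the decay rate, even to first order in $a$.
\end{example}

\begin{example}\label{ex-partition}\textbf{Cycles through vertices of higher degree.}
Let $p_1,\dots,p_d$, with $d\ge3$, be positive numbers, none of which exceeds the sum of the others. Join two vertices $v$ and $v'$ by edges $e_1,\dots,e_d$. Attach a pendant edge $e_0$ at $v'$ and a pendant edge $e_{d+1}$ at $v$. The lengths are arbitrary, and the numbers $A_j=\bar a_jl_j$ are chosen so that
\[
\sinh A_j=\frac1{p_j}\quad(1\le j\le d),\qquad\coth A_0=-\sum_{j=1}^d\coth A_j,\qquad A_{d+1}=1 .
\]
We show that $\gamma_*=0$, whereas
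\begin{equation}\label{eq-partition}
\gamma=0\quad\Longleftrightarrow\quad\sum_{j=1}^d\pm p_j=0\ \text{ for some choice of signs}.
\end{equation}

Put $y=(A_0,\dots,A_d)$ at $v'$, $y=(0,\dots,0,1)$ at $v$, and $y=0$ at the boundary vertices. Then $y_{j+}+y_{j-}=A_j$ on every edge. Put $m_j=1/\sinh^2A_j$ for $0\le j\le d$, and $m_{d+1}=0$. At $v'$ we have $c=1$ and $y=y(m)$, so Lemma~\ref{lem-active} applies. Hence $T=\e^{-y}\sigma\e^{-y}$ is a contraction, and $\gamma_*\ge0$ by Lemma~\ref{lem-dual}. At $v$ we have $c=0$, so the functional in \eqref{eq-gammastar} vanishes at a multiple of $m$. Thus $\gamma_*=0\le\gamma$.

If $\gamma=0$, then by \eqref{eq-torus} there is a nonzero $\zeta$ with $\zeta=ZJ\eta$, where $\eta=\sigma\zeta$ and $|z_j|=\e^{-A_j}$. The vector $\xi=\e^y\zeta$ satisfies $|\xi_\beta|=|(T\xi)_{\hat\beta}|$, so $T$ preserves its norm, and it must do so at each vertex separately. At $v'$, Lemma~\ref{lem-active} shows that $\zeta_j\eta_j=\kappa m_j$ for some constant $\kappa$. At $v$ it follows that $\zeta_{d+1}=\eta_{d+1}=0$, so that $\sum\zeta_j=0$ and $\eta=-\zeta$. The products $\zeta_\beta\eta_\beta$ agree at the two ends of each edge, and so $-\zeta_j^2=\kappa p_j^2$ at $v$. We have $\kappa\ne0$, since otherwise $\zeta$ would vanish everywhere. Therefore $\sum\pm p_j=0$.

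Conversely, given such signs, take $\zeta_j=\pm ip_j$ and $\zeta_{d+1}=0$ at $v$. At the other vertices use the choices (a) and (b) from the proof of Theorem~\ref{thm-standard}. Lemma~\ref{lem-glue} gives a zero of $P$ in $\D(x(0))$, and so $\gamma\le0$. This proves \eqref{eq-partition}.

For $p=(1,1,1)$ both interior vertices have degree four and $\gamma>\gamma_*$. The degree bound in Theorem~\ref{thm-standard}\,ii) is therefore sharp. The negative damping on $e_0$ plays no role in this, since adding a constant to $a$ increases both $\gamma$ and $\gamma_*$ by that constant. For integers $p_j$, the condition in \eqref{eq-partition} is the partition problem, which is NP-complete~\cite{Ka}. This suggests that for general graphs \eqref{eq-gamma} cannot be replaced by an efficiently computable convex formula.
\end{example}

\end{document}
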